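\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\atoms}{\mathbb{A}}
\newcommand{\CSP}{\textup{\textsc{CSP}}}
\newcommand{\HS}{\textup{\textsc{HittingSet}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title[A Dichotomy for Constraint Problems over Definable Structures]
{A Dichotomy for Constraint Problems over First-Order Definable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify constraint problems with first-order counting constraints, of finite or infinite arity and over any finite domain, on instances that are first-order definable over the theory of equality. Either every satisfiable instance has a solution definable over ordered atoms, and the problem is decidable, or exact cover reduces to the problem, and it is undecidable. An algorithm tells which case holds. We also prove that it is decidable whether a definable system of linear equations over a computable field has a solution, with no definability assumption on that solution.
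\end{abstract}

\maketitle

\section{Introduction}

In an infinite but definable instance of a constraint problem, one constraint may mention infinitely many variables. Such constraints can force all solutions to break the symmetry of the instance. We want to know when this happens, and whether it makes the problem undecidable. Two examples, both built from a countably infinite set $\atoms$ of atoms, show what is at stake.

\begin{exa}\label{ex:stars}
Take a Boolean variable for each two-element set of atoms. For each atom $a$, require that \emph{exactly one} variable $\{a,b\}$ is true. The solutions are the partitions of $\atoms$ into pairs. None of them is definable, even with parameters and with the help of a dense order on $\atoms$. Now require only that \emph{at least one} variable $\{a,b\}$ is true. In both versions the all-false assignment is a limit of solutions without being one, so compactness is of no direct use. In the second version, however, solutions can be merged by disjunction, and merging all of them gives a definable one.
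\end{exa}

\begin{exa}\label{ex:swindle}
Over any field, consider unknowns $x_{ab}$ for $a,b\in\atoms$ and the equations
\[\textstyle
 \sum_{b}x_{ab}=1\quad(a\in\atoms),\qquad\qquad \sum_{a}x_{ab}=0\quad(b\in\atoms),
\]
where each sum must have finitely many nonzero terms. There is no definable solution. Indeed, for an atom $a$ that is not a parameter of the definition, finiteness forces $x_{ab}=x_{ba}=0$ for all $b\neq a$, and then $x_{aa}$ is both $1$ and $0$. But a solution exists: identify $\atoms$ with $\mathbb N$, put $x_{n,n}=-n$ and $x_{n,n+1}=n+1$, and set the other unknowns to zero.
\end{exa}

We shall prove that, for constraints that count up to a threshold, a single satisfiable instance without a definable solution makes the whole problem undecidable. Linear equations count differently, and we shall prove that they are decidable in spite of Example~\ref{ex:swindle}.

Infinite versions of $\NP$-complete problems have been studied for several classes of inputs. On \emph{recursive} structures one measures degrees of undecidability~\cite{HH96}. On \emph{automatic} structures a few such problems are decidable~\cite{KL10}, and homomorphism problems with a finite target obey a dichotomy~\cite{CM26}. On \emph{doubly periodic} structures, Freedman~\cite{Fre98} showed that \textsc{2-Sat} is decidable and \textsc{3-Sat} is not, and proposed to view the gap between $\mathsf P$ and $\NP$ as a gap between decidability and undecidability.

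Our inputs are \emph{definable} structures, that is, structures interpretable in $(\atoms,=)$. Here every constraint problem with a finite template and constraints of finite arity is decidable, by an application of extreme amenability due to Klin, Kopczy\'nski, Ochremiak and Toru\'nczyk~\cite{KKOT15}. The closest work to ours is by Healy and Klin~\cite{HK26}, who went through Karp's list~\cite{Kar72} one problem at a time. They found that \textsc{ExactCover}, \HS, \textsc{CNFSat} and \textsc{3DMatching} are undecidable, in contrast with \textsc{3-Sat} and \textsc{$k$-Colorability}. For finite inputs, Karp's list was followed by the classification theorems of Schaefer~\cite{Sch78}, Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. The purpose of this paper is to prove a theorem of that kind for definable inputs.

Linear equations have their own history. Systems over finite fields with finitely many unknowns per equation are decidable~\cite{KKOT15}. Ghosh, Hofman and Lasota allow infinite equations~\cite{GHL22} and inequalities~\cite{GHL25}, but look only for definable solutions. The case of arbitrary solutions was left open.

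Our results are as follows.
\begin{itemize}
\item Every finite language of threshold constraints, over every finite domain, falls into one of two cases (Theorem~\ref{thm:main}). In the first, every satisfiable instance has a solution definable over ordered atoms, and the problem is in $\NEXP$. In the second, \HS{} reduces to the problem, which is therefore undecidable. The border is algebraic and decidable. The six problems named in the discussion of~\cite{HK26} above are all expressible with such constraints.
\item Every such problem that is not $\NP$-hard on finite instances is decidable on definable ones. For Boolean languages with a genuinely infinite constraint, the decidable cases are exactly Schaefer's tractable cases (Corollary~\ref{cor:boolean}).
\item Solvability of definable systems of linear equations, by arbitrary solutions, is decidable over every computable field (Theorem~\ref{thm:linear}).
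\end{itemize}

\section{Preliminaries: definable structures and threshold constraints}\label{sec:prelims}

We use definable sets as in~\cite{HK26,Boj}. They are given by nested set-builder expressions, with first-order guards and finitely many atoms as parameters. Over \emph{equality atoms} the guards use equality only. Over \emph{ordered atoms} we identify $\atoms$ with $(\mathbb Q,<)$, and the guards may use the order. Inputs are definable over equality atoms, and the order is a tool. The usual operations on definable sets are effective.

For a finite $T\subseteq\atoms$, let $G_T$ be the group of atom automorphisms that fix $T$ pointwise. Its orbits are called \emph{$T$-orbits}. An object fixed by $G_T$ is \emph{supported} by $T$, and it is \emph{equivariant} if $T=\emptyset$. Every definable object $x$ has a least support $\supp(x)$. A definable set supported by $T$ is a finite union of $T$-orbits, each of which is a singleton or infinite. We write $X_T$ for the finite set of those elements of $X$ that are supported by $T$. We shall need Pestov's theorem in the following form.

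\begin{thm}[\cite{Pes98}; see {\cite[Sec.~4.1]{HK26}}]\label{thm:pestov}
Over ordered atoms, every continuous action of $G_T$ on a nonempty compact Hausdorff space has a fixed point.
\end{thm}

\subsection{Threshold constraints}

Fix a finite domain $A$. A \emph{sort} is a name with an arity $m\geq1$, and a \emph{value} of that sort is an element of $A^m$ labelled with the name. Consider finitely many sorts and a \emph{threshold} $\tau\geq1$. The \emph{profile} of a finite or countable family $p=(p_c)_{c\in C}$ of values records, for each value, the minimum of $\tau$ and its number of occurrences. A value is \emph{saturated} in $p$ if it occurs at least $\tau$ times. We write $p+u$ for $p$ extended with one more entry $u$. Thus $p+u$ has the same profile as $p$ exactly when $u$ is saturated in $p$.

A \emph{threshold relation} $R$ is given by sorts, a threshold and a set of allowed profiles. We write $p\in R$ if the profile of $p$ is allowed. These are exactly the properties of $p$ that can be stated in first-order logic with equality, quantifying over $C$ and using values as unary predicates. A \emph{language} $\Gamma$ is a finite set of threshold relations.

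An \emph{$R$-constraint} over a set $X$ of variables is a set $C$ of \emph{indices}. An index consists of a sort, a tuple of variables of the matching length, and a tag, so that repetitions are possible. An assignment $z\colon X\to A$ gives a value $z(c)$ to each index $c$. It satisfies the constraint if $(z(c))_{c\in C}\in R$.

\begin{prob}[$\CSP(\Gamma)$]\leavevmode
\begin{description}
\item[Input] Definable set $X$ and, for each $R\in\Gamma$, a definable set of $R$-constraints over $X$
\item[Question] Does some assignment $X\to A$ satisfy all the constraints?
\end{description}
\end{prob}

An ordinary relation $Q\subseteq A^m$ is covered by the condition ``all entries belong to $Q$''. Clauses of any length use two sorts, one for positive and one for negative literals. The condition ``exactly one entry is $1$'' has threshold $2$, and it expresses \textsc{ExactCover}, \HS{} and \textsc{3DMatching}. Other examples are ``not all entries are equal'' and ``either no entry is red, or at least three are blue''.

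\subsection{Polymorphisms and obstructions}

Operations on $A$ act on values coordinatewise, keeping the sort. An operation $f\colon A^n\to A$ is a \emph{polymorphism} of $\Gamma$ if $f(p^1,\dots,p^n)\in R$ whenever $R\in\Gamma$ and $p^1,\dots,p^n\in R$ are families with the same indices and sorts. It suffices to check families of bounded size, since keeping at most $\tau$ indices for each $n$-tuple of values changes none of the $n+1$ profiles involved.

A language is a \emph{core} if its unary polymorphisms are bijections. Restricting $\Gamma$ to a smallest image of a unary polymorphism gives a core. Applying that polymorphism turns solutions into solutions over the core, and it preserves their supports. So we may work with cores throughout.

Let $\mathbf A$ be the algebra on $A$ whose operations are the \emph{idempotent} polymorphisms, that is, those with $f(a,\dots,a)=a$. From now on an \emph{operation} is one of these. Operations include the projections $\pi_i$ and are closed under composition. Let $\mathcal F$ be the finite set of binary operations, which is itself a subalgebra of $\mathbf A^{A^2}$.

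A \emph{selector} assigns to each operation $f$ one of its argument positions $\xi(f)$, so that
\[
 \xi(\pi_i)=i\qquad\text{and}\qquad \xi\bigl(f(g_1,\dots,g_n)\bigr)=\xi\bigl(g_{\xi(f)}\bigr).
\]
This is a clone homomorphism to the projections, the standard source of $\NP$-hardness~\cite{BJK05}. It is not enough for undecidability, as \textsc{3-Sat} shows. The missing ingredient is the following.

\begin{defi}\label{def:obstruction}
A \emph{demand} for $R\in\Gamma$ is a triple $(p,b,u)$, where $p$ is a finite family and $b,u$ are values of the same sort, such that
\[
 p\notin R,\qquad p+u\in R,\qquad b\text{ is saturated in }p.
\]
An operation $f\in\mathcal F$ \emph{keeps} the demand if $f(b,u)$ is not saturated in $p$. An \emph{obstruction} consists of a selector $\xi$ and a demand that is kept by no $f\in\mathcal F$ with $\xi(f)=1$.
\end{defi}

A demand describes a genuinely infinite constraint. Next to $p$, a witness $u$ is needed somewhere among arbitrarily many copies of the background value $b$, and this witness can escape to infinity in a limit. An obstruction says that witnesses cannot be collected without disturbing a hard part of the problem.

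\begin{thm}\label{thm:main}
Let $\Gamma$ be a core language.
\begin{enumerate}
\item If $\Gamma$ has an obstruction, then $\CSP(\Gamma)$ is undecidable, and it is $\NP$-hard on finite instances.
\item If $\Gamma$ has no obstruction, then every satisfiable instance supported by $T_0$ has a solution that is $T_0$-definable over ordered atoms, and $\CSP(\Gamma)$ is in $\NEXP$.
\end{enumerate}
Given $\Gamma$, one can decide which case holds.
\end{thm}

\begin{exa}
Let $A=\{1,2,3,*\}$, and start with the ordinary relations ``$x\neq *$'' and ``$x\neq y$ or $x=y=*$''. They express $3$-colorability.

First add the relation ``some entry is $*$''. The operation $f(a,a')$ that returns $*$ if an argument is $*$, and $a$ otherwise, keeps every demand. So does $f(a',a)$. Any selector assigns $1$ to one of these two operations, so the problem is decidable.

Now add ``some entry is not $*$'' instead. Every operation acts on $\{1,2,3\}$ as a projection, and this defines a selector $\xi$. If $\xi(f)=1$ and $f(*,1)=i\neq*$, then $f(*,1)$ and $f(i,2)=i$ violate the binary relation. So $\xi$ and the demand $((*),*,1)$ form an obstruction, and the problem is undecidable.
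\end{exa}

\section{Undecidable problems}\label{sec:undecidable}

Our starting point is the following problem. Healy and Klin proved it undecidable, by reducing domino tiling to \textsc{ExactCover} and \textsc{ExactCover} to it~\cite[Sec.~3]{HK26}.

\begin{prob}[\HS]\leavevmode
\begin{description}
\item[Input] Definable set $P$, definable family $\mathcal H$ of subsets of $P$
\item[Question] Is there a subset of $P$ that meets each $H\in\mathcal H$ in exactly one element?
\end{description}
\end{prob}

The reduction uses the familiar device of storing a polymorphism in a table of variables. An \emph{$n$-ary table} is a family of variables indexed by $A^n$, together with finitely many finite constraints which say that their values form a polymorphism.

\begin{thm}\label{thm:hard}
If a core $\Gamma$ has an obstruction, then \HS{} reduces to $\CSP(\Gamma)$. On finite instances the reduction runs in polynomial time.
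\end{thm}
\begin{proof}
Let the obstruction consist of $\xi$ and a demand $(p,b,u)$ for $R$. Given $(P,\mathcal H)$, we build the following instance.
\begin{itemize}
\item There is one unary table $e$.
\item For each $h\in P$ there is a binary table $f_h$, in which the variable $f_h(a,a)$ is $e(a)$.
\item For each pair of distinct $h,h'$ that lie in a common member of $\mathcal H$, there is a ternary table $g_{hh'}$. Its variable $g_{hh'}(a,a',a)$ is $f_h(a,a')$, and its variable $g_{hh'}(a,a,a')$ is $f_{h'}(a,a')$. These two prescriptions overlap only on constant triples, where they agree.
\item For each $H\in\mathcal H$ there is an $R$-constraint. It lists the family $e(p)$ and, for each $h\in H$, the tuple of variables $f_h(b,u)$.
\end{itemize}
This instance is definable, and it is computable from $(P,\mathcal H)$.

Suppose that $Q$ is a hitting set. Let $e$ be the identity. Let $f_h=\pi_2$ for $h\in Q$, and $f_h=\pi_1$ otherwise. Let $g_{hh'}$ be $\pi_2$ if $h\in Q$, $\pi_3$ if $h'\in Q$, and $\pi_1$ otherwise. Each constraint from the last item then receives $p+u$ and some copies of $b$. Since $b$ is saturated in $p$, it is satisfied.

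Conversely, take any solution. As $\Gamma$ is a core, $e$ is a permutation, and its inverse is a polymorphism. After applying this inverse we may assume that $e$ is the identity, so all tables are idempotent. Put $Q=\{h\mid \xi(f_h)=2\}$. If distinct $h,h'\in H$ were both in $Q$, then $\xi(g_{hh'})$ would be both $2$ and $3$. If $H$ were disjoint from $Q$, then every $f_h(b,u)$ with $h\in H$ would be saturated in $p$. The constraint for $H$ would then receive the profile of $p$, which is not allowed. So $Q$ is a hitting set.
\end{proof}

Since \HS{} is $\NP$-hard on finite instances~\cite{Kar72}, this proves part~(1) of Theorem~\ref{thm:main}.

\section{Decidability in the absence of obstructions}\label{sec:decidable}

Throughout this section, $\Gamma$ is a core without obstructions and atoms are ordered. Fix a satisfiable instance, with variables $X$, that is supported by $T_0$. The words \emph{orbit} and \emph{invariant} refer to $G_{T_0}$. We want an invariant solution. Such a solution is constant on each of the finitely many orbits of $X$, so it is $T_0$-definable.

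When all constraints are finite, the solutions form a compact space and Theorem~\ref{thm:pestov} finishes the job. This is the argument of~\cite{KKOT15,HK26}. In general the fixed point may lie on the boundary of the set of solutions, as in Example~\ref{ex:stars}. We shall therefore shrink the closure of that set, taking care that every constraint remains densely satisfied, until one point is left.

\subsection{Viable sets}

A \emph{system} is a nonempty, closed, invariant subalgebra $Z$ of $\mathbf A^X$. It is \emph{viable} if, for every constraint, the elements of $Z$ that satisfy this constraint are dense in $Z$. The closure of the set of all solutions is a viable system.

Let $z$ be an assignment and $C$ a constraint. A finite set $T\supseteq T_0$ of atoms \emph{captures} $(z,C)$ if it supports $C$ and $z$ has the same profile on $C_T$ as on $C$. Every large enough $T$ does so. The indices in $C_T$ mention only variables from $X_T$. A \emph{repair} of $z$ at $(C,T)$ is an assignment $z'$ such that:
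\begin{itemize}
\item $z'$ agrees with $z$ on $X_T$, and
\item for some $c\in C\setminus C_T$, the value $z'(c)$ is not saturated in $z|_{C_T}$.
\end{itemize}
Equivalently, $z'$ agrees with $z$ on $X_T$ and has a strictly larger profile on $C$.

\begin{lem}\label{lem:repair}
A system $Z$ is viable if and only if the following holds: whenever $z\in Z$ violates $C$ and $T$ captures $(z,C)$, there is a repair of $z$ at $(C,T)$ in $Z$.
\end{lem}
\begin{proof}
If $Z$ is viable, some element of $Z$ agrees with $z$ on $X_T$ and satisfies $C$. Its profile differs from that of $z$, so it is a repair.

Conversely, take $z\in Z$, a constraint $C$ and a finite set of variables. If $z$ violates $C$, choose a capturing $T$ such that $X_T$ contains those variables, and replace $z$ by a repair. Repeat, enlarging $T$ each time. The profile strictly increases, so the process stops at an assignment that satisfies $C$.
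\end{proof}

\begin{lem}\label{lem:minimal}
There is a minimal viable system.
\end{lem}
\begin{proof}
By Zorn's lemma, it is enough to show that the intersection of a chain $(Z_i)$ of viable systems is viable. It is a system by compactness. Let $z$ in the intersection violate $C$, and let $T$ capture $(z,C)$. Choose a finite set of representatives of the $T$-orbits in $C\setminus C_T$. Each $Z_i$ contains a repair of $z$. Since $G_T$ preserves $Z_i$ and fixes $X_T$ pointwise, $Z_i$ also contains a repair whose unsaturated value appears at one of the representatives. Such repairs form a closed set, so one of them belongs to every $Z_i$.
\end{proof}

The next lemma is where demands come in.

\begin{lem}\label{lem:keep}
Let $Z'\subseteq Z$ be systems, with $Z$ viable. Suppose that every demand is kept by some $f\in\mathcal F$ with $f(Z',Z)\subseteq Z'$. Then $Z'$ is viable.
\end{lem}
\begin{proof}
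Let $z\in Z'$ violate an $R$-constraint $C$, and let $T$ capture $(z,C)$. Pick $y\in Z$ that satisfies $C$ and agrees with $z$ on $X_T$. Start from the family $y|_{C_T}=z|_{C_T}$, which is not in $R$. Add further entries of $y$ one by one, so as to reach the profile of $y$ on $C$ in finitely many steps. At some step we pass from a family $p\notin R$ to $p+y(c)\in R$, where $c\notin C_T$. The value $z(c)$ is saturated in $z|_{C_T}$, because $T$ captures $(z,C)$, and hence it is saturated in $p$. So $(p,z(c),y(c))$ is a demand.

Let $f$ keep this demand, with $f(Z',Z)\subseteq Z'$. Then $f(z,y)\in Z'$ agrees with $z$ on $X_T$ by idempotence. Its value at $c$ is not saturated in $p$, and so it is not saturated in $z|_{C_T}$. Hence it is a repair, and Lemma~\ref{lem:repair} applies.
\end{proof}

From now on, $Z$ is a minimal viable system. For a finite tuple $\bar x$ of variables, let $Z(\bar x)=\{z(\bar x)\mid z\in Z\}$. This is a finite algebra, and it depends only on the orbit of $\bar x$.

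\subsection{Absorbing and projective subalgebras}

A nonempty subalgebra $B$ of an algebra $D$ \emph{absorbs} $D$ if there is an operation $g$ of arity at least two such that $g(B,\dots,B,D,B,\dots,B)\subseteq B$, wherever $D$ is placed~\cite{BK12}. We call $D$ \emph{absorption-free} if no proper subalgebra absorbs it. A position $i$ of an operation $g$ is \emph{active} for a nonempty set $P\subseteq D$ if $g(D,\dots,D,P,D,\dots,D)\subseteq P$, with $P$ at position $i$. The set $P$ is \emph{projective} if every operation has an active position. A projective set is a subalgebra.

\begin{lem}\label{lem:absorption}
Every $Z(\bar x)$ is absorption-free.
\end{lem}
\begin{proof}
Let $O$ be the orbit of $\bar x$, and suppose that a proper subalgebra $B$ absorbs $D=Z(\bar x)$. Let $Z^*$ consist of those $z\in Z$ such that, for each $\bar y\in O$, the tuple $z(\bar y)$ lies in some proper absorbing subalgebra of $D$. This set is closed and invariant.

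We claim that $Z^*$ is nonempty. Given $\bar y_1,\dots,\bar y_r\in O$, put $Z_0=Z$. If $Z_{i-1}(\bar y_i)\neq D$, let $Z_i=Z_{i-1}$. Otherwise let $Z_i=\{z\in Z_{i-1}\mid z(\bar y_i)\in B\}$. Each $Z_i$ is nonempty and absorbs $Z$, by the same operation as $B$. So each $Z_r(\bar y_i)$ is a proper absorbing subalgebra of $D$. The claim follows by compactness.

By Theorem~\ref{thm:pestov}, $Z^*$ has an invariant element. It takes the same value on all of $O$, and this value lies in a proper subalgebra $B'$ that absorbs $D$ by some $n$-ary operation $g$. Hence
\[
 Z'=\{z\in Z\mid z(\bar y)\in B'\text{ for all }\bar y\in O\}
\]
is a system properly contained in $Z$. The binary operations
\[
 g_i(a,a')=g(a,\dots,a,a',a,\dots,a),\qquad\text{with $a'$ at position $i$},
\]
satisfy $g_i(Z',Z)\subseteq Z'$.

Consider a demand $(p,b,u)$ for $R$. The $n$ families obtained by extending $p$ with $(b,\dots,b,u,b,\dots,b)$ belong to $R$. Applying $g$ to them gives $p+g_1(b,u)+\dots+g_n(b,u)\in R$. Since $p\notin R$, some $g_i$ keeps the demand. By Lemma~\ref{lem:keep}, $Z'$ is viable, which contradicts minimality.
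\end{proof}

The following lemma is the only place where the absence of obstructions is used.

\begin{lem}\label{lem:projective}
For a variable $x$, the algebra $D=Z(x)$ has no proper projective subset.
\end{lem}
\begin{proof}
Suppose that $P$ is one. If an operation had two active positions, then putting $a$ at one of them and $a'$ everywhere else would give a binary operation by which $P$ absorbs $D$. So, by Lemma~\ref{lem:absorption}, every operation $g$ has exactly one active position $\xi(g)$. Active positions compose, so $\xi$ is a selector.

Call a nonempty $I\subseteq D$ an \emph{ideal} if $\xi(g)$ is active for $I$, for every $g$. Then $P$ is a proper ideal. The ideal generated by $a$ consists of the elements $g(a,a_2,\dots,a_n)$ with $\xi(g)=1$ and $a_i\in D$.

Let $O$ be the orbit of $x$. Let $Z^*$ consist of those $z\in Z$ such that each $z(y)$, for $y\in O$, lies in some proper ideal. This set is closed and invariant, and we show that it is nonempty. If $z\in Z$ and $z(y)$ lies in no proper ideal, then $z(y)$ generates $D$. So there are $z_2,\dots,z_n\in Z$ and $g$ with $\xi(g)=1$ such that $g(z,z_2,\dots,z_n)$ maps $y$ into $P$. Replacing $z$ by this assignment moves no other coordinate out of an ideal. In this way we can treat any finitely many $y\in O$, and compactness does the rest.

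By Theorem~\ref{thm:pestov}, some invariant element of $Z$ maps $O$ into a single proper ideal $I$. So $Z'=\{z\in Z\mid z(y)\in I\text{ for all }y\in O\}$ is a system properly contained in $Z$. We have $f(Z',Z)\subseteq Z'$ whenever $\xi(f)=1$. As there is no obstruction, every demand is kept by such an $f$. By Lemma~\ref{lem:keep}, $Z'$ is viable, a contradiction.
\end{proof}

\subsection{Affine and polynomially complete quotients}

An algebra $S$ is \emph{affine} if it carries an abelian group structure for which all its operations are group homomorphisms, and one of them is $a-a'+a''$. A \emph{polynomial} is an operation with some arguments fixed to constants. The algebra is \emph{polynomially complete} if every function $S^n\to S$ is a polynomial. We need the following consequence of Zhuk's classification of strong subalgebras.

\begin{thm}[{\cite[Thm.~3.3]{Zhu21}}]\label{thm:zhuk}
Let $D$ be a finite idempotent algebra with at least two elements. If $D$ is absorption-free and has no proper projective subset, then it has a quotient with at least two elements that is affine or polynomially complete.
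\end{thm}

Assume, towards a contradiction, that $|Z(x)|\geq2$ for some variable $x$, and let $O$ be its orbit. Let $\theta\colon Z(x)\to S$ be a quotient given by Theorem~\ref{thm:zhuk}. Taking preimages shows that $S$ is also absorption-free and has no proper projective subset. By Theorem~\ref{thm:pestov}, $Z$ has an invariant element $z_0$. Put $s_0=\theta(z_0(x))$ and
\[
 Z'=\{z\in Z\mid \theta(z(y))=s_0\text{ for all }y\in O\}.
\]
This is a system properly contained in $Z$. We shall show that it is viable. In the affine case, the reason is that a threshold relation cannot count modulo a number.

\begin{lem}\label{lem:affine}
If $S$ is affine, then $Z'$ is viable.
\end{lem}
\begin{proof}
Each $f\in\mathcal F$ acts on $S$ as $f(a,a')=a+w(f)(a'-a)$, for an endomorphism $w(f)$ of the group $S$. If $w(f)=0$ then $f(Z',Z)\subseteq Z'$. By Lemma~\ref{lem:keep}, it suffices to show that any demand $(p,b,u)$ for $R$ is kept by some $f$ with $w(f)=0$. Define
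\[
 Q_n=\{(f_1,\dots,f_n)\in\mathcal F^n\mid p+f_1(b,u)+\dots+f_n(b,u)\in R\}.
\]
This is a subalgebra of $\mathcal F^n$. Let $L_n$ be its image under $w$, applied coordinatewise. Then $L_n$ is closed under $a-a'+a''$, so it is a coset of a subgroup of $\mathrm{End}(S)^n$. It contains the unit vectors $e_1,\dots,e_n$, because $Q_n$ contains every tuple with one entry $\pi_2$ and all other entries $\pi_1$. Consequently,
\[
 (1,\dots,1)\in L_n\quad\Longleftrightarrow\quad ne_1\in L_n.
\]

Choose $n>\tau|\mathcal F|$ congruent to $1$ modulo the exponent of $S$. Then some tuple in $Q_n$ is mapped to $(1,\dots,1)$. One of its entries occurs at least $\tau$ times, so appending another copy of that entry gives a tuple in $Q_{n+1}$. Hence $L_{n+1}$ contains $(1,\dots,1)$, and therefore $(n+1)e_1=2e_1$. It also contains $e_1$, so it contains $0$. Thus $Q_{n+1}$ contains a tuple with $w(f_i)=0$ for all $i$. Since $p\notin R$, some $f_i$ keeps the demand.
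\end{proof}

In the remaining case binary operations do not suffice. We use instead the fact that copies of $S$ are independent, except for the obvious dependencies. Facts of this kind are standard in the theory of absorption~\cite{BK12,Zhu21}, and we include a proof of the version that we need.

\begin{lem}\label{lem:independence}
Assume that $S$ is polynomially complete. Let $\beta\colon Q\to B$ and $h_1,\dots,h_r\colon Q\to S$ be surjective homomorphisms, where $B$ is finite and absorption-free. Call a \emph{dependency} any equation $h_i=\varphi\circ\beta$ or $h_i=\varphi\circ h_j$ that holds on $Q$, where $\varphi$ is a function. Then every tuple in $B\times S^r$ that obeys all dependencies is in the image of $(\beta,h_1,\dots,h_r)$.
\end{lem}
\begin{proof}
We begin with three observations.

(i) \emph{A product of two absorption-free algebras is absorption-free.} An absorbing subalgebra of the product projects onto the first factor. By idempotence, each of its fibres absorbs the second factor.

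(ii) \emph{There is an operation $g$ with $g(S,\dots,\{s\},\dots,S)=S$, for every $s\in S$ in every position.} By idempotence, $g(S,\dots,P,\dots,S)\supseteq P$ for all $g$ and $P$. A proper nonempty $P$ is not projective, so there is an operation $g_P$ for which this inclusion is strict in every position. Compose all the $g_P$ in layers, using disjoint sets of variables, and repeat this block of layers $|S|$ times. Along any branch, the set strictly grows in each block until it equals $S$.

(iii) \emph{Let $h\colon Q\to S$ be a surjective homomorphism, and let $\alpha_1,\alpha_2$ be congruences of finite index. If neither is contained in $\ker h$, then $\alpha_1\cap\alpha_2$ is not contained in $\ker h$.} Choose pairs $(a_0,a_1)\in\alpha_1$ and $(a'_0,a'_1)\in\alpha_2$ that are separated by $h$. Take $k$ such that $2^k$ exceeds the index of $\alpha_2$. For a polynomial of $Q$ in $2k$ variables and $\varepsilon,\delta\in\{0,1\}^k$, let $q_{\varepsilon\delta}$ be its value at $(a_{\varepsilon_1},\dots,a_{\varepsilon_k},a'_{\delta_1},\dots,a'_{\delta_k})$. By polynomial completeness, we can choose the polynomial so that $h(q_{\varepsilon\delta})=s_0$ exactly when $\varepsilon=\delta$. The $\alpha_1$-class of $q_{\varepsilon\delta}$ depends only on $\delta$, and its $\alpha_2$-class only on $\varepsilon$. Some $\varepsilon\neq\varepsilon'$ give the same $\alpha_2$-class. Then $q_{\varepsilon\varepsilon}$ and $q_{\varepsilon'\varepsilon}$ are related by $\alpha_1\cap\alpha_2$ and separated by $h$.

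Now discard, one at a time, each $h_i$ that is a function of $\beta$ or of another remaining $h_j$. It is enough to show that the remaining maps have full image, which we do by induction on their number $r$. By the induction hypothesis, $(\beta,h_1,\dots,h_{r-1})$ maps onto $B'=B\times S^{r-1}$. This algebra is absorption-free by~(i). Let $E\subseteq B'\times S$ be the image of all the maps. By~(iii), $h_r$ is not a function of the other maps, so some element of $B'$ has two distinct $E$-neighbours $s,s'$.

Let $k=|S|$, and consider the tuples in $S^k$ whose entries have a common $E$-neighbour. They form a subalgebra that contains the constant tuples. It is therefore closed under polynomials, that is, under all functions. As it contains $\{s,s'\}^k$, it equals $S^k$. So the set $\{d\in B'\mid\{d\}\times S\subseteq E\}$ is nonempty. It is a subalgebra, and it absorbs $B'$ by the operation from~(ii). Hence it equals $B'$.
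\end{proof}

\begin{lem}\label{lem:complete}
If $S$ is polynomially complete, then $Z'$ is viable.
\end{lem}
\begin{proof}
Let $z\in Z'$ violate an $R$-constraint $C$, and let $T$ capture $(z,C)$. We shall find a repair in $Z'$. Put $B=\{y|_{X_T}\mid y\in Z\}$ and $d_0=z|_{X_T}$. For $c\in C\setminus C_T$, put
\[
 E_c=\{(y|_{X_T},y(c))\mid y\in Z\}.
\]
These algebras are absorption-free by Lemma~\ref{lem:absorption}, and $E_c$ depends only on the $T$-orbit of $c$. Let $N$ be the number of values of the sorts of $R$. All $T$-orbits in $C\setminus C_T$ are infinite, so we can form a finite set $C'$ by choosing $\tau N+2$ indices from each of them.

Let $Q$ consist of the tuples $(d,(u_c)_{c\in C'})$, with $d\in B$, such that:
\begin{itemize}
\item $(d,u_c)\in E_c$ for every $c\in C'$, and
\item the values that $d$ gives to $C_T$, together with the $u_c$, form a family in $R$.
\end{itemize}
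This is an algebra, and it has the following property.
\begin{quote}
($*$) For every $y\in Z$ and every set $F\subseteq C'$ with $|F|\leq 2$, some element of $Q$ agrees with $y$ on $X_T$ and on $F$.
\end{quote}
Indeed, by viability we may assume that $y$ satisfies $C$. In each $T$-orbit, at least $\tau N$ indices of $C'\setminus F$ are available. Fill them with the values that $y$ takes on this orbit outside $F$, with multiplicities truncated at $\tau$. Fill any spare indices with a value that $y$ takes infinitely often on this orbit. The resulting family has the same profile as $y$ has on $C$, which proves~($*$).

In particular, $Q$ projects onto $B$ and onto each $E_c$. We apply Lemma~\ref{lem:independence} to the projection $Q\to B$ and to all surjective homomorphisms $h\colon E_c\to S$ with $c\in C'$, viewed as maps on $Q$. A dependency involves at most two indices. So, by~($*$), the element $d_0$ and the values $h(d_0,z(c))$ obey all dependencies. We obtain $(d_0,(u_c)_{c\in C'})\in Q$ such that
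\begin{equation}\label{eq:same}
 h(d_0,u_c)=h(d_0,z(c))\qquad\text{for all such $c$ and $h$.}
\end{equation}
Since $z|_{C_T}\notin R$, some $u_c$ is not saturated in $z|_{C_T}$. Fix this $c$.

Apply Lemma~\ref{lem:independence} again, now to the projection $Z\to E_c$ and the maps $z'\mapsto\theta(z'(x'))$, for finitely many $x'\in O$. The target tuple is $((d_0,u_c),s_0,\dots,s_0)$. It obeys the dependencies between two maps to $S$, because $z\in Z'$. If one of these maps factors through $E_c$, then it does so by a surjective homomorphism $h$, and \eqref{eq:same} gives $h(d_0,u_c)=h(d_0,z(c))=s_0$. So the target is attained. By compactness, some $z'\in Z'$ has $z'|_{X_T}=d_0$ and $z'(c)=u_c$. This is the required repair.
\end{proof}

\begin{thm}\label{thm:invariant}
The instance has an invariant solution.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:affine} and~\ref{lem:complete}, the assumption $|Z(x)|\geq2$ contradicts the minimality of $Z$. So $Z$ consists of one assignment. It is invariant, and by viability it satisfies every constraint.
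\end{proof}

\section{Another decidable case: linear equations}\label{sec:linear}

The threshold was essential in Lemma~\ref{lem:affine}. Example~\ref{ex:swindle}, read over the two-element field, shows that parity constraints can rule out definable solutions. We now prove that they are decidable all the same. Fix a computable field $K$.

\begin{prob}[\textsc{LinearEquations}]\leavevmode
\begin{description}
\item[Input] Definable set $X$, definable set of pairs $(e,k)$, where $e\colon X\to K$ is a definable function and $k\in K$
\item[Question] Is there $v\colon X\to K$ such that, for each pair $(e,k)$, the sum $\sum_x e(x)v(x)$ has finitely many nonzero terms and equals $k$?
\end{description}
\end{prob}

This is the meaning given to equations in the \textsc{0-1-ILP} problem of~\cite{HK26}, which is undecidable. Only the range of the unknowns has changed.

We treat the parameters of the input as constants and let ``atom'' refer to the remaining atoms, so that the input is equivariant. We also add an equivariant unknown $x_0$ and move the right-hand sides to the left. The input becomes a set of \emph{rows} $e\colon X\to K$, and a solution must annihilate all rows and satisfy $v(x_0)=1$.

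The first step is to describe the finiteness requirement. For a finite $T\subseteq\atoms$, let $J_T$ consist of those $x\in X$ such that $\supp(x)\subseteq T$, or $\supp(x)\cap\supp(e)\subseteq T$ for some row $e$ with $e(x)\neq0$. The set $J_T$ is supported by $T$ and grows with $T$, and the sets $J_T$ cover $X$. Whether $x\in J_T$ depends only on $x$ and $T\cap\supp(x)$.

\begin{lem}\label{lem:keys}
All the sums $\sum_xe(x)v(x)$ have finitely many nonzero terms if and only if $v$ has finitely many nonzero values on each $J_T$.
\end{lem}
\begin{proof}
A row $e$ vanishes outside $J_{\supp(e)}$, which gives one implication. For the other we argue as for \textsc{SetCovering} in~\cite{HK26}. The set $J_T$ is a finite union of $T$-orbits. Let $x$ lie in an infinite one. Choose a row $e$ with $e(x)\neq0$ and $P=\supp(x)\cap\supp(e)\subseteq T$. In the $P$-orbit of $e$, take $|\supp(x)|+1$ rows whose supports are pairwise disjoint outside $P$. For any $x'$ in the $P$-orbit of $x$, one of these rows $e'$ has $\supp(x')\cap\supp(e')=P$. Then $(x',e')$ is in the $P$-orbit of $(x,e)$, so $e'(x')\neq0$. Thus finitely many rows cover the $T$-orbit of $x$.
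\end{proof}

\subsection{Closed subspaces}

From now on atoms are ordered. For a definable set $Y$, let $\Lin Y$ be the space of finite linear combinations of elements of $Y$. Its dual is $K^Y$, which we equip with the product topology, with $K$ discrete. The closed subspaces of $K^Y$ are the annihilators $U^\perp$ of subspaces $U\subseteq\Lin Y$, and $U^{\perp\perp}=U$. Let $\Fun Y\subseteq K^Y$ be the space of definable functions, that is, those supported by some finite set of atoms.

The next lemma is due to~\cite{KKOT15} for finite fields. The passage to arbitrary fields through a compact dual, and the resulting density of definable functions in closed subspaces, follow an idea of Evans~\cite{Eva}.

\begin{lem}\label{lem:finite-rows}
Consider a system of linear equations, each with finitely many unknowns from a definable set $Y$, where $Y$ and the system are supported by $T$. If the system has a solution, then it has one supported by $T$. In particular, solvability of definable systems of this kind is decidable.
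\end{lem}
\begin{proof}
The group $M$ of additive characters of $K$ is compact. It is also a $K$-vector space, on which each scalar acts continuously. Choose a nonzero $\chi\in M$ and a $K$-linear map $\rho\colon M\to K$ with $\rho(\chi)=1$. Multiply the right-hand sides by $\chi$. The solutions in $M^Y$ then form a nonempty compact space, on which $G_T$ acts continuously. Apply $\rho$ to a fixed point given by Theorem~\ref{thm:pestov}. Finally, a solution supported by $T$ is a solution of a finite system, with one unknown for each $T$-orbit.
\end{proof}

We now describe closures by operators that move one atom at a time. Let $a<b<a'$, where $a$ and $a'$ may be infinite. Suppose that $f\in\Fun Y$ has no atom of its support in $(a,a')$, except possibly $b$, and that $Y$ has none at all. For $b'\in(a,a')$, let $f_{b'}$ be the image of $f$ under an automorphism that maps $b$ to $b'$ and is the identity outside $(a,a')$. For each $y\in Y$, the map $b'\mapsto f_{b'}(y)$ is a step function, whose jumps are at atoms of $\supp(y)$. So the one-sided pointwise limits $f_{b'+}$, $f_{b'-}$ and $f_{a+}$ exist. Put
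\[
 \Delta^{\pm}f=f_{b\pm}-f,\qquad\qquad \Sigma^{\pm}f=\sum_{a<b'<a'}\Delta^\pm f_{b'} ,
\]
where $\Delta^\pm f_{b'}$ is taken at $b'$. The sum is finite at each $y$, and all these functions are definable.

Let $Y$ and a subspace $W\subseteq\Fun Y$ be supported by $T$. We call $W$ \emph{$T$-stable} if it is closed under $\Delta^\pm$ and $\Sigma^\pm$ for all intervals $(a,a')$ disjoint from $T$.

Say that $f$ is \emph{attached} to an atom $b$ if $f(y)=0$ whenever $b\notin\supp(y)$. For example, $\Delta^\pm f$ is attached to $b$. For a finite $P$ disjoint from $T$, consider the functions in $W$ that are supported by $T\cup P$ and attached to every atom of $P$. They form a finite-dimensional space, which is zero if $P$ is larger than all supports of elements of $Y$. Choose bases of these spaces, consistently along each $T$-orbit of sets $P$. Together they form a definable family $(\varphi_i)_{i\in I}$, which we call the \emph{pure family} of $W$.

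For each $y$, only finitely many $\varphi_i(y)$ are nonzero. So we may form the space $[W]$ of all sums $\sum_i\lambda_i\varphi_i$ with $\lambda\in K^I$. It is closed, since it is the annihilator of the kernel of the linear map $y\mapsto(\varphi_i(y))_i$ from $\Lin Y$ to $\Lin I$. Clearly $[W]$ is contained in the closure $\overline W$.

\begin{lem}\label{lem:stable}
The space $W$ is $T$-stable if and only if $W=\overline W\cap\Fun Y$. In that case $\overline W=[W]$.
\end{lem}
\begin{proof}
The four operators produce limits of linear combinations of functions from the $T$-orbit of their argument. This gives the right-to-left implication. Now assume that $W$ is $T$-stable.

First we prove that $W\subseteq[W]$, and hence that $\overline W=[W]$. Let $f\in W$ be supported by $T\cup P$, with $P$ disjoint from $T$. We use induction on the number of atoms in $P$ to which $f$ is not attached. If there are none, then $f\in[W]$. Otherwise let $b$ be one, and let $a,a'$ be its neighbours in $T\cup P\cup\{\pm\infty\}$. A step function is recovered from its jumps, so
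\[
 f=f_{a+}+\sum_{a<b'<b}\bigl(\Delta^+f_{b'}-\Delta^-f_{b'}\bigr)-\Delta^-f .
\]
All the jumps belong to $W$. So does the middle sum, by stability for the interval $(a,b)$. Hence $f_{a+}\in W$. The function $f_{a+}$ is supported by $(T\cup P)\setminus\{b\}$. Each jump at $b'$ is supported by this set together with $b'$, and it is attached to $b'$. All these functions remain attached to the other atoms to which $f$ is attached. By induction they lie in $[W]$, and as $[W]$ is closed, so does $f$.

Next, let $g\in[W]$ be definable. By Lemma~\ref{lem:finite-rows}, $g=\sum_i\lambda_i\varphi_i$ for some $\lambda$ supported by a finite $T'\supseteq T$. So it suffices to show that the sum of the $T'$-orbit of a function $\varphi_i$ belongs to $W$. Let $\varphi_i$ be associated with the set $P$. We sum over the atoms of $P\setminus T'$ one at a time, from left to right. Suppose that $b$ is the next such atom, and that the current function $f\in W$ is attached to $b$ and to the later ones. Then $\Delta^+f=-f$. Let $a$ be the last point of $T'\cup\{-\infty\}$ below $b$, and let $a'$ be the first point of $T'\cup P\cup\{+\infty\}$ above $b$. The next function is $\sum_{a<b'<a'}f_{b'}=-\Sigma^+f$. It lies in $W$ and is still attached to the later atoms. The last function obtained is the required sum.
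\end{proof}

\begin{lem}\label{lem:duality}
Let $U\subseteq\Lin Y$ be a subspace supported by $T$, and let $W=U^\perp\cap\Fun Y$. Then $U^\perp=\overline W=[W]$.
\end{lem}
\begin{proof}
Take $g\in U^\perp$ and a finite $Y_0\subseteq Y$. Annihilating $U$ and agreeing with $g$ on $Y_0$ is a system as in Lemma~\ref{lem:finite-rows}, so it has a definable solution. Hence $\overline W=U^\perp$, and Lemma~\ref{lem:stable} applies.
\end{proof}

Thus $U$ is determined by finitely many subspaces of fixed finite-dimensional spaces, namely those that define the pure family. In particular, increasing chains of equivariant subspaces of $\Lin Y$ are finite, as was first shown in~\cite{BKM21}. If $U$ is spanned by finitely many given orbits, then the pure family can be computed by finite linear algebra, and it yields a test for membership in $U$.

\subsection{Decidability}

Regard $\Fun J_T$ as the space of definable functions on $X$ that vanish outside $J_T$. Call an equivariant subspace $W\subseteq\Fun X$ \emph{complete} if
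\[
 W_T=W\cap\Fun J_T
\]
is $T$-stable for every finite $T$. Complete spaces are closed under intersection, so there is a least one that contains all the rows. Call it $W^*$, and let $\delta$ be the characteristic function of $\{x_0\}$.

\begin{lem}\label{lem:criterion}
The input has a solution if and only if $\delta\notin W^*$.
\end{lem}
\begin{proof}
Let $v$ be a solution. Its images under atom automorphisms are solutions too. By Lemma~\ref{lem:keys}, each of them restricts to an element of $\Lin J_T$. Let $W$ consist of the functions in $\bigcup_T\Fun J_T$ that annihilate all these images. Each $W_T$ is relatively closed in $\Fun J_T$, so $W$ is complete by Lemma~\ref{lem:stable}. It contains the rows and does not contain $\delta$. Hence $\delta\notin W^*$.

Conversely, assume that $\delta\notin W^*$, and let $U_T\subseteq\Lin J_T$ be the annihilator of $W^*_T$. By Lemma~\ref{lem:stable}, $\delta$ is not in the closure of $W^*_\emptyset$. So some $v_0\in U_\emptyset$ has $v_0(x_0)=1$.

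We claim that, for $T\subseteq T'$, restriction to $J_T$ maps $U_{T'}$ onto $U_T$. The image is a subspace of $\Lin J_T$ supported by $T'$. Its annihilator consists of the functions in $\overline{W^*_{T'}}$ that vanish outside $J_T$. By Lemma~\ref{lem:duality}, this annihilator is the closure of its definable elements. By Lemma~\ref{lem:stable}, those elements form the space $W^*_{T'}\cap\Fun J_T=W^*_T$. So the image has the same annihilator as $U_T$, which proves the claim.

Now take finite sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ with union $\atoms$, and extend $v_0$ step by step to elements $v_n\in U_{T_n}$. Their union is a function on $X$ with finitely many nonzero values on each $J_T$. It annihilates each row, because each row lies in some $W^*_{T_n}$. So it is a solution.
\end{proof}

\begin{thm}\label{thm:linear}
\textup{\textsc{LinearEquations}} is decidable over every computable field.
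\end{thm}
\begin{proof}
By Lemma~\ref{lem:criterion}, it is enough to compute $W^*$.

We first give a presentation of $\Fun X$. Let $k$ bound the sizes of supports of elements of $X$. Each orbit of $X$ can be identified with the set of increasing tuples of atoms of some length at most $k$. A \emph{cell} is a subset of $X$ that is a $T$-orbit for some finite $T$. A cell is determined by at most $2k$ atoms of $T$, so cells form a definable set $Y$. Characteristic functions give a surjection $\Lin Y\to\Fun X$. Its kernel is spanned by the relations that express a cell as the sum of the pieces into which one further atom cuts it. Indeed, these relations rewrite any combination of cells as a combination of $T$-orbits for a single $T$, and distinct $T$-orbits are linearly independent. These relations form finitely many orbits. So a subspace $W\subseteq\Fun X$ spanned by finitely many given orbits has a preimage $U\subseteq\Lin Y$ of the same kind.

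Next we reduce completeness to finitely many conditions. For $a<b<a'$, let $Y'$ be the definable set of cells $y$ such that
\[
 \supp(y)\cap(a,a')\subseteq\{b\}\qquad\text{and}\qquad y\subseteq J_{\supp(y)\setminus\{b\}} .
\]
The second condition follows from the first whenever $y\subseteq J_T$ for some finite $T$ disjoint from $(a,a')$. To see this, take $x\in y$, and move the atoms of $\supp(x)\setminus\supp(y)$ off $T$ by an automorphism that fixes $\supp(y)$. The resulting element is in $J_T$, hence in $J_{\supp(y)\setminus\{b\}}$, and so the same holds for $x$.

It follows that $Y'$ spans exactly those functions that belong to some $\Fun J_T$ with $T$ disjoint from $(a,a')$ and to which the operators for $a,b,a'$ apply. Therefore $W$ is complete if and only if each operator $\Phi\in\{\Delta^\pm,\Sigma^\pm\}$ maps $U\cap\Lin Y'$ into $W$. Up to automorphism there are four triples $(a,b,a')$ to consider, according to which endpoints are infinite.

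Each of these conditions is decidable. Compute the pure family $(\varphi_i)_{i\in I}$ of $U^\perp\cap\Fun Y$. Each $\varphi_i$ induces a functional on $\Fun X$, and by Lemma~\ref{lem:duality} their common kernel is $W$. So the condition says that, for every $j\in I$, the definable function $y\mapsto\varphi_j(\Phi y)$ on $Y'$ annihilates $U\cap\Lin Y'$. This holds exactly when that function extends to an element of $U^\perp$, that is, when the system
\[\textstyle
 \sum_i\lambda_i\varphi_i(y)=\varphi_j(\Phi y)\qquad(y\in Y')
\]
is solvable in the unknowns $\lambda_i$. Lemma~\ref{lem:finite-rows} decides this. It suffices to check one $j$ from each orbit of the stabiliser of $(a,b,a')$.

The algorithm starts with the span $W$ of the rows. While some condition fails, it searches for $u\in U\cap\Lin Y'$ with $\Phi u\notin W$, and adds the orbit of $\Phi u$ to $W$. We have $W\subseteq W^*$ throughout. Increasing chains of equivariant subspaces of $\Lin Y$ are finite, so the algorithm stops with $W=W^*$. It then tests whether $\delta\in W$.
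\end{proof}

\section{Complexity considerations}\label{sec:complexity}

Two algorithmic claims of Theorem~\ref{thm:main} remain to be proved. We represent inputs by set-builder expressions, as in~\cite[Sec.~7]{HK26}. It is shown there that, over ordered atoms, orbits can be listed and equality and membership can be tested in polynomial space.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ has no obstruction. By Theorem~\ref{thm:invariant}, it suffices to guess an element of $A$ for each of the exponentially many orbits of variables, and to check one constraint $C$ from each orbit of constraints. For this check, let $T$ support both $C$ and the instance, and list the $T$-orbits of $C$ without repetitions. The assignment is constant on each of them, and each is a singleton or infinite. This determines the profile in exponential time. So $\CSP(\Gamma)$ is in $\NEXP$.

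To decide whether an obstruction exists, note that the operations of any given arity can be computed, and that only the profile of $p$ matters in a demand $(p,b,u)$. So it remains to recognise the restrictions of selectors to $\mathcal F$. A map $\eta\colon\mathcal F\to\{1,2\}$ with $\eta(\pi_i)=i$ is such a restriction if and only if its kernel is a congruence of $\mathcal F$ and all operations act on the quotient as projections. The first condition needs checking only for operations of arity at most $|\mathcal F|^2$. By Post's classification~\cite{Pos41}, the second needs checking only for ternary operations.
\end{proof}

The upper bound cannot be improved in general, because \textsc{3-Sat} is $\NEXP$-hard on definable instances~\cite{HK26}. Over the Boolean domain, the criterion takes a familiar form.

\begin{cor}\label{cor:boolean}
Let $\Gamma$ be a language over $\{0,1\}$ that has at least one demand. Then $\CSP(\Gamma)$ is decidable if and only if $\Gamma$ has one of Schaefer's six polymorphisms: a constant, conjunction, disjunction, majority or minority.
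\end{cor}
\begin{proof}
If a constant is a polymorphism, then the core has one element and there is no selector. Otherwise $\Gamma$ is a core. Each of the other four operations is invariant under a cyclic shift of its arguments, which rules out a selector. If none of them is a polymorphism, then all idempotent polymorphisms are projections~\cite{Pos41}. In that case there is a selector, and $\pi_1$ is the only binary operation to which it assigns $1$. Since $\pi_1$ keeps no demand, there is an obstruction.
\end{proof}

For example, satisfiability of Horn formulas with infinite clauses is decidable, while $2$-colorability of hypergraphs with infinite edges is not.

\section{Conclusion}

For threshold constraints, the two techniques of~\cite{HK26} decide every case: a problem either admits a reduction from exact cover, or can be solved by searching for a solution definable over ordered atoms. What separates the two cases is whether witnesses for infinite constraints can be collected independently of every selector. Over the Boolean domain, one demand is enough to turn Schaefer's border into the border of decidability.

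The classification does not cover connectivity conditions such as Hamiltonicity, nor constraints that say ``finitely many'' or count modulo a number. Theorem~\ref{thm:linear} shows that the last kind brings a new phenomenon: decidable problems whose solutions cannot be chosen definable. A dichotomy for all counting constraints would have to combine the arguments of Sections~\ref{sec:decidable} and~\ref{sec:linear}, and we leave it open. We also do not know whether Theorem~\ref{thm:linear} extends to equations over the integers or to linear inequalities.

\begin{thebibliography}{KKOT15}

\bibitem[BJK05]{BJK05} A.~Bulatov, P.~Jeavons and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM J. Comput.} 34(3), 2005.

\bibitem[BK12]{BK12} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1), 2012.

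\bibitem[BKM21]{BKM21} M.~Boja\'nczyk, B.~Klin and J.~Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. In \emph{Proc. LICS}, 2021.

\bibitem[Boj]{Boj} M.~Boja\'nczyk. \emph{Slightly Infinite Sets}. Book draft.

\bibitem[Bul17]{Bul17} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 2017.

\bibitem[CM26]{CM26} A.~Cuvelier and R.~Morvan. A dichotomy theorem for homomorphism problems on automatic structures. arXiv:2602.18238, 2026.

\bibitem[Eva]{Eva} D.~M.~Evans. Permutation modules for Ramsey structures. Preprint.

\bibitem[Fre98]{Fre98} M.~H.~Freedman. $K$-sat on groups and undecidability. In \emph{Proc. STOC}, 1998.

\bibitem[GHL22]{GHL22} A.~Ghosh, P.~Hofman and S.~Lasota. Solvability of orbit-finite systems of linear equations. In \emph{Proc. LICS}, 2022.

\bibitem[GHL25]{GHL25} A.~Ghosh, P.~Hofman and S.~Lasota. Orbit-finite linear programming. \emph{J. ACM} 72(1), 2025.

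\bibitem[HH96]{HH96} T.~Hirst and D.~Harel. Taking it to the limit: on infinite variants of NP-complete problems. \emph{J. Comput. Syst. Sci.} 53(2), 1996.

\bibitem[HK26]{HK26} A.~Healy and B.~Klin. Karp's NP-complete problems over first-order definable structures. arXiv:2609.38436, 2026.

\bibitem[Kar72]{Kar72} R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972.

\bibitem[KKOT15]{KKOT15} B.~Klin, E.~Kopczy\'nski, J.~Ochremiak and S.~Toru\'nczyk. Locally finite constraint satisfaction problems. In \emph{Proc. LICS}, 2015.

\bibitem[KL10]{KL10} D.~Kuske and M.~Lohrey. Some natural decision problems in automatic graphs. \emph{J. Symb. Log.} 75(2), 2010.

\bibitem[Pes98]{Pes98} V.~Pestov. On free actions, minimal flows, and a problem by Ellis. \emph{Trans. Amer. Math. Soc.} 350(10), 1998.

\bibitem[Pos41]{Pos41} E.~L.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

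\bibitem[Sch78]{Sch78} T.~J.~Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC}, 1978.

\bibitem[Zhu20]{Zhu20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5), 2020.

\bibitem[Zhu21]{Zhu21} D.~Zhuk. Strong subalgebras and the constraint satisfaction problem. \emph{J. Multiple-Valued Logic Soft Comput.} 36, 2021.

\end{thebibliography}

\end{document}
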